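\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fS}{{\mathfrak{S}}}

\begin{document}

\title[Generic free semigroupoid algebras]{Most Cuntz-Krieger families of a non-cycle transitive graph generate $B(\H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the theorem of Dor-On and Linden that a finite directed graph has a self-adjoint free semigroupoid algebra precisely when it is a disjoint union of transitive graphs. The main step is a Baire category argument, which shows that a generic Cuntz-Krieger family of a non-cycle transitive graph generates $B(\H)$ as a WOT-closed algebra. Neither road coloring nor Read's isometries are used, and Read's theorem is recovered as the case of one vertex.
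\end{abstract}

\maketitle

\section{Introduction}

A representation of a graph C*-algebra gives rise to two weakly closed algebras. One is the von Neumann algebra that it generates, and the other is generated by the canonical partial isometries without their adjoints. A structure theory for the second algebra was developed by Davidson, Katsoulis and Pitts \cite{DKP01} for graphs with one vertex, and by Davidson, Dor-On and Li \cite{DDL19} in general. This paper concerns the question, raised in \cite{DKP01} for one vertex, of whether the two algebras can be equal.

\begin{definition} \label{d:ck}
Let $G=(V,E,r,s)$ be a finite directed graph. A \emph{Cuntz-Krieger} (CK) family for $G$ on a Hilbert space $\H$ is a collection of operators $\rS=(S_v,S_e)_{v\in V, e\in E}$ such that
\begin{enumerate}
\item the $S_v$ are pairwise orthogonal projections with sum $I$;
\item $S_e^*S_e=S_{s(e)}$ for all $e \in E$;
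\item $\sum_{r(e)=v}S_eS_e^*=S_v$ whenever $v$ receives an edge.
\end{enumerate}
It is \emph{fully supported} if no $S_v$ is zero. Its \emph{free semigroupoid algebra} $\fS$ is the WOT-closed algebra generated by the $S_v$ and $S_e$.
\end{definition}

A \emph{path} of length $|\lambda|=n$ is a word $\lambda=e_1\cdots e_n$ in edges with $s(e_i)=r(e_{i+1})$. It runs from $s(\lambda)=s(e_n)$ to $r(\lambda)=r(e_1)$, and we put $S_\lambda=S_{e_1}\cdots S_{e_n}$. Vertices count as paths of length $0$, so that $\fS$ is the WOT-closed span of the $S_\lambda$. A path of positive length from $v$ to $v$ is a \emph{cycle at $v$}.

\begin{definition}
A graph is \emph{transitive} if for all vertices $v,w$ it has a path from $v$ to $w$. The graph itself is called a \emph{cycle} if its vertices and edges form a single simple directed circuit. We include here the degenerate case of one vertex and no edges, for which $\fS = \bC I$.
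\end{definition}

The first self-adjoint example for a graph other than a cycle is due to Read \cite{Rea05}, who constructed two isometries with orthogonal ranges that generate $B(\H)$ as a WOT-closed algebra. Davidson \cite{Dav06} later simplified the construction. In \cite{DDL19} such isometries were placed along the edges of an aperiodic in-degree regular graph by means of Trahtman's Road Coloring Theorem \cite{Tra09}. Dor-On and Linden then settled the problem for all finite graphs.

\begin{theorem}[Dor-On and Linden \cite{DL18}] \label{t:main}
A finite graph $G$ has a fully supported CK family with self-adjoint free semigroupoid algebra if and only if $G$ is a disjoint union of transitive graphs.

Moreover, if $G$ is transitive and not a cycle, then it has a CK family on a separable infinite dimensional Hilbert space $\H$ for which $\fS=B(\H)$.
\end{theorem}

The proof in \cite{DL18} passes to an in-degree $2$-regular graph through two graph constructions, colors that graph using the periodic Road Coloring Theorem of B\'eal and Perrin \cite{BP14}, and then appeals to finer properties of Read's isometries extracted from \cite{Dav06}. Our purpose is to give a proof which needs none of this. Beyond elementary Hilbert space theory, we use only Baire's theorem and the fact that the unitary group of a separable Hilbert space is completely metrizable in the strong operator topology \cite[Section 9.B]{Kec95}.

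Fix a space $\H=\bigoplus_{v\in V}\H_v$ with each $\H_v$ separable and infinite dimensional. Let $X$ be the set of CK families on $\H$ in which $S_v$ is the projection onto $\H_v$, with the topology of strong convergence of each $S_e$. Instead of constructing one good family, we show that most families are good.

\begin{theorem} \label{t:generic}
Let $G$ be a finite transitive graph which is not a cycle. Then $X$ is a non-empty completely metrizable space, and $\fS=B(\H)$ for all $\rS$ in a dense $G_\delta$ subset of $X$.
\end{theorem}

The idea is as follows. Tensoring with the bilateral shift approximates any family by a graded one. In a graded family, a given vector $\eta$ can be reached from finitely many vectors lying below it, while a given vector $\xi$ can be pushed to equally many vectors lying above it. Swapping these two finite sets opens a route from $\xi$ to $\eta$, and leaves the family unchanged on the levels in between.

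Several ingredients have precedents. Rank one operators are obtained as weak limits of combinations of words with orthogonal ranges, as in \cite{Rea05, Dav06}. Words such as $\alpha^L\beta$, which cannot overlap their own translates, go back at least to Cuntz \cite{Cun77} in this subject, and are known as markers in symbolic dynamics. Approximating by towers and rewiring them is in the tradition of Halmos's category arguments \cite{Hal44} and of Berg's technique \cite{Ber74}. For other generic properties of operators and of representations see \cite{EM13, KLP10}. We do not know of an earlier category proof of Theorem \ref{t:main} or of Read's theorem.

There are three further sections. Section \ref{s:markers} contains the one combinatorial lemma that we need. In Section \ref{s:generic} we carry out the swap and prove Theorem \ref{t:generic}. In Section \ref{s:main} we deduce Theorem \ref{t:main} and close with some remarks, including an extension to countable graphs.

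\section{Marker paths} \label{s:markers}

\begin{definition}
If $\mu=\lambda\lambda'$ is a concatenation of paths, then $\lambda$ is a \emph{prefix} and $\lambda'$ is a \emph{suffix} of $\mu$. Two paths are \emph{incomparable} if neither is a prefix of the other.
\end{definition}

Call a cycle at $v$ \emph{prime} if it visits $v$ only at its two ends. Cutting a cycle at $v$ at its visits to $v$ factors it uniquely into primes. If one cycle at $v$ is a prefix (or suffix) of another, then its prime factors are the first (or last) prime factors of the other.

\begin{lemma} \label{l:markers}
Let $G$ be a transitive graph which is not a cycle, and let $v\in V$.
\begin{enumerate}
\item Given $N\geq 1$ and vertices $v_1,\dots,v_m$, possibly with repetitions, there are paths $\nu_j$ from $v$ to $v_j$ with $|\nu_j|\geq N$ such that $\nu_i$ is not a suffix of $\nu_j$ for $i\neq j$.
\item Given $L\geq 1$, there is a cycle $\rho$ at $v$ such that the paths $\kappa\rho$, where $s(\kappa)=v$ and $|\kappa|\leq L$, are pairwise incomparable.
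\end{enumerate}
\end{lemma}

\begin{proof}
A shortest cycle $\alpha$ at $v$ is prime and simple. Since $G$ is not a cycle, some edge does not lie on $\alpha$. By transitivity this edge lies on a cycle at $v$, and hence on a prime one $\beta\neq\alpha$.

For (1), take any path $\tau_j$ from $v$ to $v_j$ and put $\nu_j=\tau_j\beta\alpha^{N+j}$. If $\nu_i$ is a suffix of $\nu_j$, then one of $\beta\alpha^{N+i}$ and $\beta\alpha^{N+j}$ is a suffix of the other. Reading prime factors from the right gives $i=j$.

For (2), put $\rho=\alpha^L\beta$, and suppose that $\kappa\rho$ is a prefix of $\kappa'\rho$ with $\kappa\neq\kappa'$. Then $\kappa'=\kappa\gamma$ for a cycle $\gamma$ at $v$, and $\alpha^L\beta$ is a prefix of $\gamma\alpha^L\beta$. But $\gamma$ has between $1$ and $L$ prime factors, so the $(L+1)$-st prime factor of $\gamma\alpha^L\beta$ is $\alpha$ rather than $\beta$. This is a contradiction.
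\end{proof}

\section{$B(\H)$ as a generic free semigroupoid algebra} \label{s:generic}

In this section $G$ is finite, transitive and not a cycle. We write $\eta\otimes\xi^*$ for the operator $x\mapsto\langle x,\xi\rangle\eta$.

A \emph{polynomial} is a finite formal combination $q=\sum c_\mu\mu$ of paths, and $q(\rS)=\sum c_\mu S_\mu$. We call $q$ \emph{contractive} if $\|q(\rS)\|\leq1$ for every CK family $\rS$. Distinct edges have orthogonal ranges, so $S_\lambda^*S_\mu=0$ when $\lambda$ and $\mu$ are incomparable. Hence, if the paths in $q$ are pairwise incomparable and have a common source $v$, then
\begin{equation} \label{e:norm}
q(\rS)^*q(\rS)=\Big(\sum|c_\mu|^2\Big)S_v.
\end{equation}

A CK family $\rT$ on $\K=\bigoplus_{k\in\bZ}\K_k$ is \emph{graded} if $T_v\K_k\subseteq\K_k$ and $T_e\K_k\subseteq\K_{k+1}$ for all $v$, $e$ and $k$. We refer to $\K_k$ as \emph{level} $k$. Note that if $W$ is a unitary commuting with every $T_v$, then $(T_v,WT_e)$ is again a CK family.

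\begin{proposition} \label{p:swap}
Let $\rT$ be a graded CK family and let $\M=\K_1\oplus\dots\oplus\K_N$. Let $\xi,\eta\in\M$ be unit vectors, with $T_v\xi=\xi$ for some $v\in V$. Then there are a contractive polynomial $q$ and a unitary $W$, which commutes with the vertex projections and fixes $\M$ pointwise, such that the family $\rT'$ with the same vertex projections and with $T'_e=WT_e$ satisfies
\[
P_\M\, q(\rT')\,P_\M=\eta\otimes\xi^*.
\]
\end{proposition}

\begin{proof}
We first pull $\eta$ down to level $0$. Write $\eta=\eta_1+\dots+\eta_N$ with $\eta_k\in\K_k$. Iterating the CK relation gives $\eta_k=\sum_{|\lambda|=k}T_\lambda T_\lambda^*\eta_k$, where $T_\lambda^*\eta_k\in T_{s(\lambda)}\K_0$. Choose orthonormal vectors $w_j\in T_{v_j}\K_0$, $1\leq j\leq m$, whose span contains these finitely many vectors $T_\lambda^*\eta_k$. Expanding in the $w_j$, we get
\begin{equation} \label{e:eta}
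\eta=\sum_{\lambda,j}c_{\lambda,j}T_\lambda w_j,
\qquad
\sum_{\lambda,j}|c_{\lambda,j}|^2=\sum_{k=1}^N\|\eta_k\|^2=1,
\end{equation}
where $(\lambda,j)$ runs over the pairs with $1\leq|\lambda|\leq N$ and $s(\lambda)=v_j$.

Take $\nu_1,\dots,\nu_m$ from Lemma \ref{l:markers}(1), and then $\rho$ from Lemma \ref{l:markers}(2) with $L=N+\max_j|\nu_j|$. Put
\[
q=\sum_{\lambda,j}c_{\lambda,j}\,\lambda\nu_j\rho .
\]
Since no $\nu_i$ is a suffix of another, distinct pairs $(\lambda,j)$ give distinct paths $\lambda\nu_j$. The paths $\lambda\nu_j\rho$ are therefore pairwise incomparable, and $q$ is contractive by \eqref{e:norm}.

Next we push $\xi$ up, setting $z_j=T_{\nu_j\rho}\xi\in T_{v_j}\K$. By the choice of $\rho$,
\begin{equation} \label{e:orth}
\langle T_{\kappa\rho}x,z_j\rangle=
\begin{cases}
\langle x,\xi\rangle & \text{if } \kappa=\nu_j,\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
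whenever $x\in\M$, $s(\kappa)=v$ and $|\kappa|\leq L$. In particular the $z_j$ are orthonormal. They are supported on levels greater than $N+|\rho|$, because $|\nu_j|\geq N$, while the $w_j$ lie on level $0$. Let $W$ be the unitary which interchanges $w_j$ and $z_j$ for each $j$, and fixes every vector orthogonal to all of them. It commutes with the vertex projections since $w_j,z_j\in T_{v_j}\K$. For $x\in\M$ we have the following.
\begin{enumerate}
\item[(a)] $W$ fixes the levels $1,\dots,N+|\rho|$ pointwise. In particular it fixes $\M$ pointwise, and $T'_\rho x=T_\rho x$.
\item[(b)] If $s(\kappa)=v$ and $|\kappa|\leq L$, then $W$ fixes $T_{\kappa\rho}x$ provided that $x\perp\xi$ or $\kappa\notin\{\nu_1,\dots,\nu_m\}$. Indeed, $T_{\kappa\rho}x$ is supported on positive levels, so it is orthogonal to the $w_j$, and it is orthogonal to the $z_j$ by \eqref{e:orth}.
\end{enumerate}

We now compute $T'_{\lambda\nu_j\rho}x$, applying one edge at a time. If $x\in\M$ is orthogonal to $\xi$, then by (a) and (b) the unitary $W$ acts trivially at every step. So $T'_{\lambda\nu_j\rho}x=T_{\lambda\nu_j\rho}x$, which is supported on levels greater than $N$. Thus $P_\M q(\rT')x=0$.

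Now take $x=\xi$. No proper suffix of $\nu_j$ is one of the $\nu_i$, so (a) and (b) give $T'_{\nu_j\rho}\xi=Wz_j=w_j$. The remaining $|\lambda|\leq N$ steps land in $\M$, where $W$ is trivial, and hence $T'_{\lambda\nu_j\rho}\xi=T_\lambda w_j$. By \eqref{e:eta} we conclude that $q(\rT')\xi=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
To specify $\rS\in X$ is to specify, for each $v$, a unitary
\[
[S_e]_{r(e)=v}\colon\bigoplus_{r(e)=v}\H_{s(e)}\longrightarrow\H_v .
\]
Both spaces are separable and infinite dimensional. So $X$ is homeomorphic to a product of unitary groups with the strong operator topology, and is non-empty and completely metrizable.

Fix an orthonormal basis $h_1,h_2,\dots$ of $\H$ with each $h_i$ in some $\H_v$, and let $Q_n$ be the projection onto the span of $h_1,\dots,h_n$. For $a,b,n\geq1$ let $X_{a,b,n}$ be the set of $\rS\in X$ such that
\[
\big\|Q_n\big(q(\rS)-h_a\otimes h_b^*\big)Q_n\big\|<1/n
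\]
for some contractive polynomial $q$. This set is open, since multiplication is strongly continuous on bounded sets. If $\rS$ lies in every $X_{a,b,n}$, then each matrix unit $h_a\otimes h_b^*$ is the WOT limit of a sequence of contractions in $\fS$, and so $\fS=B(\H)$. By Baire's theorem it remains to show that $X_{a,b,n}$ is dense.

Let $\rS\in X$ and $N\geq n$. Let $D$ be the bilateral shift $\delta_k\mapsto\delta_{k+1}$ on $\ell^2(\bZ)$. Then $T_v=S_v\otimes I$ and $T_e=S_e\otimes D$ define a graded CK family on $\K=\H\otimes\ell^2(\bZ)$, with levels $\K_k=\H\otimes\delta_k$. Put $u=N^{-1/2}(\delta_1+\dots+\delta_N)$ and $Jh=h\otimes u$. Then $J$ is an isometry from $\H$ into $\M=\K_1\oplus\dots\oplus\K_N$, and
\[
T_vJ=JS_v,\qquad \|T_eJ-JS_e\|=\|Du-u\|=\sqrt{2/N}.
\]
Apply Proposition \ref{p:swap} with $\xi=Jh_b$ and $\eta=Jh_a$ to get $q$, $W$ and $\rT'$. Since $WJ=J$, we obtain
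\begin{equation} \label{e:approx}
\|T'_eJ-JS_e\|=\sqrt{2/N},\qquad J^*q(\rT')J=h_a\otimes h_b^*.
\end{equation}

Finally we move $\rT'$ back to $\H$. Let $\F$ be the finite dimensional span of the vectors $h_i$ and $S_eh_i$ for $i\leq N$ and $e\in E$. Each of these vectors lies in some $\H_v$, and both $\H_v$ and $T_v\K$ are separable and infinite dimensional. So $J|_\F$ extends to a unitary $U\colon\H\to\K$ with $U\H_v=T_v\K$ for all $v$. The family $\rR=U^*\rT'U$ belongs to $X$, and \eqref{e:approx} gives
\begin{gather*}
Q_nq(\rR)Q_n=Q_nJ^*q(\rT')JQ_n=Q_n(h_a\otimes h_b^*)Q_n,\\
\|(R_e-S_e)Q_N\|=\|(T'_eJ-JS_e)Q_N\|\leq\sqrt{2/N}.
\end{gather*}
The first line shows that $\rR\in X_{a,b,n}$, and the second that $\rR\to\rS$ as $N\to\infty$.
\end{proof}

\section{Graphs with a self-adjoint algebra} \label{s:main}

What remains of the main theorem is elementary. The necessity of the condition on $G$ was first shown in \cite{DDL19}, and we include a direct argument.

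\medskip

\noindent{\bf Theorem \ref{t:main}.} \emph{A finite graph $G$ has a fully supported CK family with self-adjoint free semigroupoid algebra if and only if $G$ is a disjoint union of transitive graphs.}

\emph{Moreover, if $G$ is transitive and not a cycle, then it has a CK family on a separable infinite dimensional Hilbert space $\H$ for which $\fS=B(\H)$.}

\begin{proof}
The second assertion follows from Theorem \ref{t:generic}, whose families are fully supported.

Suppose that $\rS$ is fully supported and $\fS$ is self-adjoint. For each edge $e$ we have
\[
0\neq S_e^*\in S_{s(e)}\,\fS\, S_{r(e)}.
\]
Hence $S_{s(e)}S_\lambda S_{r(e)}\neq0$ for some path $\lambda$, which must run from $r(e)$ to $s(e)$. So the two ends of every edge can be reached from each other, and every connected component of $G$ is transitive.

Conversely, let $G$ be a disjoint union of transitive graphs. Each of them has a fully supported CK family generating all operators on its Hilbert space. For a non-cycle this is the second assertion. For a cycle, take an orthonormal basis $(\delta_v)$ indexed by its vertices and put $S_v=\delta_v\otimes\delta_v^*$ and $S_e=\delta_{r(e)}\otimes\delta_{s(e)}^*$, so that every matrix unit is some $S_\lambda$. The direct sum of these families is a fully supported CK family for $G$. Its algebra contains the projection onto each summand $\H_i$, since this is a sum of vertex projections. The algebra is therefore $\bigoplus_i B(\H_i)$, which is self-adjoint.
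\end{proof}

\begin{remark}
For one vertex and $d\geq2$ loops, Theorem \ref{t:generic} gives the theorem of Read and Davidson \cite{Rea05, Dav06}. As the approximating operators are contractions, the weak-$*$ closed algebra is already $B(\H)$. Unlike their construction, the category argument does not single out a particular family.
\end{remark}

\begin{remark}
Theorems \ref{t:main} and \ref{t:generic} hold for countable graphs as well, when the sums in Definition \ref{d:ck} are taken in the strong operator topology. These are the fully coisometric families of \cite{DDL19}. The space $X$ is then a countable product of unitary groups, and only two adjustments are needed, both in Section \ref{s:generic}.

First, the proof of Proposition \ref{p:swap} applies to those $\eta$ for which only finitely many of the vectors $T_\lambda^*\eta_{|\lambda|}$ are non-zero. Truncating the series $\eta_k=\sum_{|\lambda|=k}T_\lambda T_\lambda^*\eta_k$ shows that such vectors are dense in the unit sphere of $\M$. In the proof of Theorem \ref{t:generic} we take one with $\|\eta-Jh_a\|<1/n$. The second identity in \eqref{e:approx} then holds up to an error of norm less than $1/n$, which the definition of $X_{a,b,n}$ allows. Second, we enumerate the edges and use only the first $N$ of them to define $\F$. The last estimate of the proof then holds for these edges, and this still gives $\rR\to\rS$.
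\end{remark}

\end{document}
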